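\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Cons}{\mathit{Cons}}
\newcommand{\ECons}{\mathit{ECons}}
\newcommand{\clone}[1]{\left\lceil#1\right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Finite generation of reversible gate sets under arbitrary conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boykett, Kari and Salo proved that, for a weight with values in a commutative monoid, the reversible gates that act as an even permutation on every weight class are finitely generated without auxiliary symbols. We show that no conservation law is needed for such a result: over a finite alphabet, every family of alternating groups, each on five or more words, generates a finitely generated gate set. The number five is optimal. For an arbitrary conserved quantity, the gates that are even on every class turn out to be finitely generated exactly when the number of classes of size three or four grows at most polynomially.
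For commutative weights with relations of length $d$, we lower the arity of the generators from $\max(6,d+3)$ to $\max(3,d)$, apart from one explicit exception, and we find the least possible arity of conservative generators for every weight. We also give necessary and sufficient conditions for the set of all gates conserving a commutative weight to be finitely generated, with and without borrowed symbols. Finally, we classify, over every finite alphabet, the ancilla closed gate sets that contain the conservative gates.
\end{abstract}

\begin{keyword}
reversible gates \sep conservation laws \sep finite generation \sep reversible clones \sep well-quasi-orders
\end{keyword}

\end{frontmatter}

\section{Introduction}

Since the work of Toffoli and Fredkin \cite{FT,Toffoli}, a basic question about a family of reversible gates has been whether finitely many of its members suffice to build the rest. When ancillas are allowed, Aaronson, Grier and Schaeffer \cite{AGS} classified the closed families over the binary alphabet, and all of them are finitely generated. Gu \cite{Gu} showed that this fails over larger alphabets. Without ancillas, parity is an obstruction already in the binary case \cite{Toffoli,Xu}.

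The most general positive result without ancillas that we know of is due to Boykett, Kari and Salo \cite{BKS}. Let $\phi$ be a homomorphism from $A^*$ to a commutative monoid. Their main theorem says that the family $\ECons^\phi(A)$ of gates acting evenly on each weight class of $\phi$ is finitely generated. If the weight classes are described by relations of length at most $d$, their proof yields generators of arity $\max(6,d+3)$. It relies on the fact that finitely generated commutative monoids are finitely presented, and on the freedom to attach any control wire to a conservative gate.

In this article we remove the conservation law from the hypothesis. Take any collection of sets, each consisting of at least five words of a common length. We prove that the alternating groups of these sets generate a finitely generated family of gates (Theorem~\ref{thm:main}). The sets need not be related to each other in any way, and the statement is false with four in place of five. We then let $\phi$ be an arbitrary function on words, for instance a homomorphism to a noncommutative monoid, and determine exactly when $\ECons^\phi(A)$ is finitely generated (Theorem~\ref{thm:laws}).

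In the commutative case we obtain sharp bounds. Conservative gates of arity $\max(3,d)$ always generate $\ECons^\phi(A)$, smaller arities than $d$ never do, and we characterize the weights for which two wires suffice (Theorem~\ref{thm:arity}). Two wires were known to suffice when nothing is conserved and $|A|\geq 3$, see \cite{Salo}, and Marvian \cite{Marvian} has studied the analogous problem for quantum circuits with an abelian symmetry. As an application we settle the question on generalized Fredkin gates left open in \cite{BKS}.

For the family $\Cons^\phi(A)$ of all conservative gates, it is shown in \cite{BKS} that an unbounded number of nontrivial weight classes prevents finite generation. We replace this sufficient condition by an exact one, and give another for borrowed symbols (Theorem~\ref{thm:parity}).

Lastly, we prove a converse to the theorem of \cite{BKS}: every closed family that contains the three-wire conservative gates agrees in large arities with some $\ECons^\phi(A)$, up to a metabelian quotient (Theorem~\ref{thm:structure}). This leads to the list of all ancilla closed families containing the conservative gates (Theorem~\ref{thm:ancilla}). The list was known for the binary alphabet \cite{AGS}, and for families containing all gates that preserve the number of occurrences of one fixed letter \cite{Gu}. By Je\v{r}\'abek's Galois connection \cite{Jerabek}, see also \cite{Boykett}, these families are defined by some collection of weights on tuples of words. Our result identifies them explicitly.

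All the generation results come from following the $3$-cycles of a gate set as wires are added. We first prove two lemmas that provide a new control wire without assuming any controlled version of the given gate, and then apply them to each problem in turn.

\section{Background}
\label{sec:background}

We use the terminology of \cite{BKS}. The alphabet $A$ is finite and $|A|\geq 2$. A \emph{gate} of arity $n\geq 1$ is an element of $\Sym(A^n)$, and its \emph{support} is the set of words that it moves. Gates are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$. For $X\subseteq A^n$ we regard $\Sym(X)$ and $\Alt(X)$ as groups of gates that fix all words outside $X$. A \emph{word swap} is a transposition $(x\;y)$.

A \emph{wire permutation} reorders the coordinates of $A^n$, and a \emph{rewiring} of a gate is its conjugate by a wire permutation. The gate $f\oplus\id_j$ maps $xv$ to $f(x)v$ for $v\in A^j$. Its rewirings, for $j\geq 0$, are the \emph{extensions} of $f$. For $u\in A^j$, the \emph{controlled gate} $f_{[u]}$ maps $xu$ to $f(x)u$ and fixes the words that do not end in $u$. Thus
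\begin{equation}
\label{eq:split}
f\oplus\id_j=\prod_{u\in A^j}f_{[u]}.
\end{equation}

A \emph{revital} is a set $C$ of gates that contains $\id_1$ and is closed under extensions and under composition of gates of equal arity. We write $C_n$ for its group of $n$-ary gates. The least revital containing $P$ is $\clone{P}$, and we say that $P$ \emph{generates} the gates in $\clone{P}$. The group $\clone{P}_n$ is generated by the $n$-ary extensions of members of $P$. A revital is \emph{finitely generated} if it equals $\clone{P}$ for a finite $P$.

\begin{definition}
A \emph{conservation law} is any function $\phi$ defined on $A^*$. Write $x\sim y$ if $|x|=|y|$ and $\phi(\pi(xu))=\phi(\pi(yu))$ for all words $u$ and wire permutations $\pi$. The classes of $\sim$ are the \emph{weight classes}. The revital $\Cons^\phi(A)$ consists of the gates that map each weight class to itself, and $\ECons^\phi(A)$ of those that are moreover even on each class.
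\end{definition}

In other words, a gate is in $\Cons^\phi(A)$ if it conserves $\phi$ wherever it is applied. The relation $\sim$ is preserved by wire permutations and by appending letters, so by (\ref{eq:split}) both sets are indeed revitals.

We call $\phi$ \emph{commutative} if it is a homomorphism to a commutative monoid. Then $x\sim y$ just means $|x|=|y|$ and $\phi(x)=\phi(y)$, which is the setting of \cite{BKS}. When $\phi(x)$ is the vector $\#x\in\Z^A$ of letter counts, we speak of \emph{anagram classes} and write $\Cons(A)$ and $\ECons(A)$.

A nonconstant word of length $n$ has at least $n$ anagrams. Also, if the class of $a^n$ has a second element, then the class of $a^m$ contains a nonconstant word for every $m>n$. Hence, for commutative $\phi$ and large $n$,
\begin{equation}
\label{eq:large}
\begin{array}{l}
\text{every weight class in $A^n$ with more than one word}\\
\text{contains a nonconstant word, and so has at least $n$ words.}
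\end{array}
\end{equation}

The \emph{degree} of a commutative law is the least $d\geq 2$ such that any two words of a weight class are joined by a sequence of \emph{steps} $uxv\to uyv$ with $x\sim y$ and $|x|\leq d$. It is finite by R\'edei's theorem that finitely generated commutative monoids are finitely presented \cite[Chapter~5]{RG}, applied to $A^*/{\sim}$.

We also use Higman's lemma \cite{Higman}: every set $W\subseteq A^*$ has a finite subset $F$ such that each word of $W$ has a subsequence, not necessarily contiguous, that belongs to $F$.

\section{Some permutation group theory}

The first fact we need is standard, and a proof is given in \cite[Section~4]{BKS}.

\begin{lemma}
\label{lem:connected}
A set of $3$-cycles on a finite set generates the direct product of the alternating groups on the connected components of the hypergraph formed by their supports.
\end{lemma}

\begin{definition}
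For a revital $C$, write $x\approx_C y$ if $x=y$ or some $3$-cycle in $C$ moves both $x$ and $y$. By Lemma~\ref{lem:connected} this is an equivalence relation. Its classes are the \emph{blocks} of $C$.
\end{definition}

A set $X\subseteq A^n$ with at least three words lies in a block if and only if $\Alt(X)\subseteq C$. Since gates of $C_n$ and wire permutations normalize $C_n$, they map blocks to blocks. In particular, if such a map fixes a word, then it maps the block of that word onto itself.

Our source of $3$-cycles is the following classical observation, see \cite{DM}.

\begin{lemma}
\label{lem:overlap}
If the supports of $g,h\in C_n$ have exactly one common word $p$, then $p\approx_C g(p)$.
\end{lemma}

\begin{proof}
The swap $\tau=(p\;\,g(p))$ agrees with $g$ on the support of $h$, so $ghg^{-1}=\tau h\tau$. As $h$ fixes $g(p)$, we get $[g,h]=\tau\cdot h\tau h^{-1}=(p\;\,g(p))(h(p)\;\,g(p))$. This is a $3$-cycle on $p$, $g(p)$ and $h(p)$.
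\qed
\end{proof}

\section{Two control lemmas}

The Induction Lemma of \cite{BKS} passes from a bounded number of control wires to any number. In a general revital we are not given even one control wire. The next lemma shows that a control on a letter is nevertheless available once that letter is frequent enough.

\begin{lemma}[Repetition Lemma]
\label{lem:repeat}
Let $C$ be a revital and let $X\subseteq A^n$ satisfy $|X|\geq 5$ and $\Alt(X)\subseteq C$. If the letter $a$ occurs at least five times in some word of $X$, then $\Alt(Xa)\subseteq C$.
\end{lemma}

\begin{proof}
Let $x_1$ be that word and let $x_2$ be any other word of $X$. It is enough to show that $x_1a\approx_C x_2a$. Choose three further words $x_3,x_4,x_5\in X$.

We begin with an argument of Bondy \cite{Bondy}. Call a position \emph{critical} if two of the five words differ there and nowhere else. For each critical position, join one such pair by an edge. The resulting graph has no cycle, because going around a cycle would change some position exactly once. So there are at most four critical positions, and $x_1$ has the letter $a$ in a position that is not critical. After a rewiring, this is position $n$. Then $x_i=u_ic_i$ with $c_i\in A$ and $c_1=a$, and the words $u_1,\dots,u_5$ are distinct.

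On $n+1$ wires, let $g$ apply $(x_1\;x_2\;x_3)$ to wires $1,\dots,n$, and let $h$ apply $(x_1\;x_4\;x_5)$ to wires $1,\dots,n-1,n+1$. Their supports are
\[
\{u_ic_ib \mid i\in\{1,2,3\},\ b\in A\}
\quad\text{and}\quad
\{u_jb'c_j \mid j\in\{1,4,5\},\ b'\in A\}.
\]
A common word has $u_i=u_j$, hence $i=j=1$ and $b=b'=a$. So $x_1a$ is the only common word, and Lemma~\ref{lem:overlap} gives $x_1a\approx_C g(x_1a)=x_2a$.
\qed
\end{proof}

In the presence of conservative gates, much less needs to be assumed.

\begin{lemma}[Anagram Lemma]
\label{lem:control}
Let $C\supseteq\ECons(A)$ be a revital, and let $g\in C_n$ move at most $n$ words. Then $xu\approx_C g(x)u$ for all $x\in A^n$ and all nonempty words $u$.
\end{lemma}

\begin{proof}
We may assume that $y=g(x)$ differs from $x$, so $n\geq 2$. Let $a\in A$. One of $xa$ and $ya$ is nonconstant. Its anagram class $Y$ has at least $n+1\geq 3$ words, so $Y$ lies in a block $Z$. For each word $z$ moved by $g$, there is at most one letter $b$ with $zb\in Y$. Hence $g\oplus\id_1$ fixes a word of $Y$, and so maps $Z$ onto itself. It takes $xa$ to $ya$, so both words are in $Z$.

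Now $C$ contains a $3$-cycle of arity $n+1\geq 3$ that takes $xa$ to $ya$. It satisfies the hypothesis of the lemma, and the claim follows by induction on $|u|$.
\qed
\end{proof}

\section{Finite generating sets}

\subsection{Arbitrary revitals}

We combine the Repetition Lemma with a leading term argument of the kind used for Gr\"obner bases. Higman's lemma and the lexicographic order are used in a similar way in clone theory by Aichinger, Mayr and McKenzie \cite{AMM}. Call a set of words \emph{large} if it has at least five elements.

\begin{theorem}
\label{thm:main}
Every revital $C$ has a finite subset that generates all groups $\Alt(X)\subseteq C$ with $|X|\geq 5$. In particular, if $\mathcal{X}$ is any family of sets, each consisting of at least five words of a common length, then the revital $\clone{\bigcup_{X\in\mathcal{X}}\Alt(X)}$ is finitely generated.
\end{theorem}

\begin{proof}
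Order each $A^n$ lexicographically. Let $W$ be the set of words that lie in a large block of $C$ and are not the least word of their block. The \emph{type} of a word records, for each letter, the minimum of $5$ and the number of its occurrences. There are finitely many types, and we apply Higman's lemma to the words of $W$ of each type. This gives $w_1,\dots,w_r\in W$ such that every $w\in W$ has a subsequence $w_i$ of the same type as $w$. Let $X_i$ be the block of $w_i$, and put
\[
D=\clone{\Alt(X_1)\cup\dots\cup\Alt(X_r)}\subseteq C.
\]

Let $w\in W$, and choose $w_i$ as above. Then $w=\iota(w_i)$, where the map $\iota$ inserts fixed letters at fixed positions. Since the types agree, every inserted letter already occurs at least five times in $w_i$. Inserting the letters one at a time, by Lemma~\ref{lem:repeat} and a rewiring, we obtain $\Alt(\iota(X_i))\subseteq D$. There is a word $v<w_i$ in $X_i$, and $\iota$ preserves the lexicographic order. Hence $w\approx_D\iota(v)$ and $\iota(v)<w$.

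As $D\subseteq C$, the word $\iota(v)$ lies in the same block of $C$ as $w$. By induction along the order, every word of a large block of $C$ is related by $\approx_D$ to the least word of that block. So every large block of $C$ is a block of $D$, which proves the first claim. The second is the case $C=\clone{\bigcup_{X\in\mathcal{X}}\Alt(X)}$.
\qed
\end{proof}

By (\ref{eq:large}), a commutative law has only finitely many classes with three or four words. The main theorem of \cite{BKS} therefore follows at once, without the use of R\'edei's theorem.

\subsection{Arbitrary conservation laws}

Call a weight class \emph{small} if it has three or four words. A general law can have infinitely many small classes, and their number decides finite generation.

\begin{theorem}
\label{thm:laws}
Let $\phi$ be any conservation law.
\begin{enumerate}
\item[(a)] Some finite subset of $\Cons^\phi(A)$ generates every gate of $\ECons^\phi(A)$.
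\item[(b)] The revital $\ECons^\phi(A)$ is finitely generated if and only if the number $t_n$ of small classes in $A^n$ is bounded by a polynomial in $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, a finite set $P\subseteq\ECons^\phi(A)$ generates the alternating groups of all large classes. It remains to treat the small ones. Note that if $X$ is the class of $x$, and the class of $xu$ has the same size as $X$, then it equals $Xu$.

(a) Apply Higman's lemma to the words in classes of size three, and to those in classes of size four. We obtain finitely many small classes $X$ such that every small class is, up to a wire permutation, of the form $Xu$. For these $X$ and all $a\in A$, add $\Sym(X)$ and $\Sym(Xa)$ to $P$. We add controls by the usual commutator construction \cite{Barrington,BKS}. Let $c$ be a $3$-cycle on $X$ and let $\tau$ swap two words moved by $c$, so that $[c,\tau]=c^{-1}$. The commutator of $c_{[u]}\oplus\id_1$ with the extension of $\tau_{[a]}$ that ignores the wires of $u$ is $(c^{-1})_{[ua]}$. By induction on $|u|$, every $c_{[u]}$ is generated, and hence so is $\Alt(Xu)$.

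(b) The alternating groups on three and four points map onto $\Z_3$, so $\ECons^\phi(A)_n$ maps onto $\Z_3^{t_n}$ and needs at least $t_n$ generators. A gate of arity $k$ has at most $n^k$ extensions of arity $n$. The condition is therefore necessary.

Conversely, let $t_n$ be polynomially bounded, and let $T$ be the union of the small classes. Choose $r$ with $|T\cap A^n|<\binom{n}{r+1}$ for all large $n$. If the most frequent letter of $w\in T\cap A^n$ occurs $n-j$ times, then $n-j\geq n/|A|$ and $w$ has at least $\binom{n}{j}$ anagrams, all in $T$. For large $n$ this forces $j\leq r$. After increasing $r$, every word of $T$ has some letter in all but at most $r$ of its positions.

Let $T_a$ be the set of words of $T$ in which $a$ occurs more than $r$ times. Such a word has at most $r$ other letters. Sort the words of $T_a$ into finitely many kinds, according to the multiset of their other letters and the size of their class, and select a shortest word of each kind. Select also the finitely many words of $T$ that lie in no $T_a$. Add to $P$ the alternating groups of the classes of all selected words.

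We show that $P$ generates the alternating group of the class of each $w\in T_a$, by downward induction on the number of letters of $w$ other than $a$. Up to a wire permutation, $w=xa^j$, where $x$ is the selected word of the same kind. If $X$ is the class of $x$, then the class of $w$ is $Xa^j$. Let $g\in\Alt(X)$. For $u\in A^j\setminus\{a^j\}$, the gate $g_{[u]}$ is an even permutation of the class of $xu$. Either this class is large, or $xu$ is a word of $T_a$ with more letters other than $a$ than $w$ has. In both cases $g_{[u]}\in\clone{P}$. By (\ref{eq:split}) we get $g_{[a^j]}\in\clone{P}$, as required.
\qed
\end{proof}

\begin{example}
Let $A=\{0,1,a_1,\dots,a_q\}$, and let $\phi$ be the homomorphism to the free monoid on $\{0,1,\star\}$ that replaces every $a_i$ by $\star$. The sizes of the weight classes are powers of $q$. For $q\geq 5$, the revital $\ECons^\phi(A)$ is finitely generated. For $q=4$ it is generated by alternating groups on at least four words, but $t_n=n2^{n-1}$, so it is not finitely generated. Thus five cannot be replaced by four in Theorem~\ref{thm:main}. Letters that cannot move also underlie Gu's example in \cite{Gu}.
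\end{example}

\section{Generators of least arity}

\subsection{The alternating conservative revital}

For $\ECons(A)$, the generators in \cite{BKS} have arity up to six. This revital has no nontrivial gates on fewer than three wires, so the following is optimal.

\begin{lemma}
\label{lem:three}
The revital $\ECons(A)$ is generated by its gates of arity three.
\end{lemma}

\begin{proof}
Let $D$ be the revital they generate, and suppose that $D_n=\ECons(A)_n$ for some $n\geq 3$. Write $Y_\lambda$ for the anagram class with count vector $\lambda$, and identify letters with unit vectors.

First let $Y=Y_\lambda\subseteq A^{n+1}$ be a class in which every letter occurs fewer than $n$ times. Then $|Y|\geq 6$, so $\Alt(Y)$ is simple and nonabelian. Take two distinct words of $Y$ that differ by an exchange of two positions, and delete a third position from both. What remains are two distinct anagrams of length $n$, which are moved by a common $3$-cycle in $D_n$. The extension of this cycle that ignores the deleted position acts on $Y$ as a single $3$-cycle, moving the two given words. By Lemma~\ref{lem:connected}, the restriction of $D_{n+1}$ to $Y$ is $\Alt(Y)$.

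For a letter $a$ occurring in $\lambda$, let $N_a$ consist of the elements of $D_{n+1}$ whose support lies in $\bigcup_{e\in A}Y_{\lambda-a+e}$. This is a normal subgroup. It contains $g\oplus\id_1$ for all $g\in\Alt(Y_{\lambda-a})$, and $|Y_{\lambda-a}|\geq 3$, so it acts nontrivially on $Y$. By simplicity, its restriction to $Y$ is $\Alt(Y)$. If $a\neq b$ both occur in $\lambda$, then $\lambda-a+e=\lambda-b+e'$ forces $e=a$. Hence $[N_a,N_b]$ moves only words of $Y$, and so $\Alt(Y)=[N_a,N_b]\subseteq D$.

The remaining nontrivial classes are those of the words $a^nb$ with $a\neq b$. Let $c$ be a $3$-cycle in the class of $a^{n-1}b$. For $e\neq a$, the $3$-cycle $c_{[e]}$ lies in a class of the kind just treated. By (\ref{eq:split}) we get $c_{[a]}\in D$, and its rewirings are all the $3$-cycles in the class of $a^nb$.
\qed
\end{proof}

It is left open in \cite[Section~8]{BKS} whether either of two natural generalizations of the Fredkin gate generates $\ECons(A)$. The two answers differ.

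\begin{corollary}
The $1$-controlled conservative word swaps $(cab\;\,cba)$ generate every gate of $\ECons(A)$. If $|A|\geq 3$, then for every $n\geq 3$ the $1$-controlled wire swaps fail to generate some gate of $\ECons(A)_n$.
\end{corollary}

\begin{proof}
The rewirings of the word swaps connect every anagram class of $A^3$. They therefore generate $\Cons(A)_3$, and Lemma~\ref{lem:three} applies.

Let $a,b,c$ be distinct letters, and identify an anagram of $a^{n-1}b$ with the position of $b$. A swap of wires $i$ and $j$ controlled by the letter $e$ acts on these positions as $(i\;j)$ if $e=a$, and trivially otherwise. The same holds for $a^{n-1}c$. So every circuit acts in the same way on the two classes, and a $3$-cycle on only one of them is not generated.
\qed
\end{proof}

\subsection{Gates on two wires}

Let $\phi$ be commutative. A pair $\{a,b\}$ of distinct letters is \emph{closed} if $\{a,b\}^2$ is a union of weight classes.

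\begin{lemma}
\label{lem:two}
Let $D$ be generated by the gates of $\Cons^\phi(A)$ of arity at most two. Then $\ECons(A)\subseteq D$ if and only if no pair is closed.
\end{lemma}

\begin{proof}
Suppose that $\{a,b\}$ is closed, and identify it with $\F_2$. Every permutation of $\F_2^2$ is affine, so $D_3$ acts on $\{a,b\}^3$ by affine maps. The cycle $(aab\;\,aba\;\,baa)$ has five fixed points there, so it is not affine and is not in $D$.

Suppose now that no pair is closed. By Lemma~\ref{lem:three}, it suffices to show that every anagram class of $A^3$ lies in a block of $D$. All swaps $(ab\;\,ba)$ are in $D$. For distinct $a,b,c$, apply $(ab\;\,ba)$ to wires $1,2$ and $(bc\;\,cb)$ to wires $2,3$. The supports meet only in $abc$, so $abc\approx_D bac$. Permuting the wires and the roles of the letters, we see that the class of $abc$ lies in a block.

Fix $a\neq b$. The product of $(ab\;\,ba)$ on wires $1,2$ and on wires $2,3$ is a $3$-cycle on the class of $aab$ and on the class of $abb$. It is even on the classes with three distinct letters, and trivial elsewhere. We can cancel its action on the classes with three distinct letters. This leaves a gate $\rho\in D$ consisting of just the two $3$-cycles. It is thus enough to show that one of the classes of $aab$ and $abb$ lies in a block. As the pair is not closed, one of the following cases holds, up to exchanging $a$ and $b$.

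\emph{Case 1: $aa\sim y$ for some $y\notin\{a,b\}^2$.} The supports of $\rho$ and $(aa\;\,y)\oplus\id_1$ meet only in $aab$. So $aab\approx_D\rho(aab)$, and by permuting wires the class of $aab$ lies in a block.

\emph{Case 2: $ab\sim y$ for some $y$ containing a letter $c\notin\{a,b\}$.} If $y\neq cc$, choose $e\in\{a,b\}$ so that $ye$ has three distinct letters. If $y=cc$, let $e=a$, and note that Case~1 applies to the pair $\{c,a\}$. Either way, the anagram class of $ye$ has at least three words and lies in a block $Z$. The gate $(ab\;\,y)\oplus\id_1$ moves at most two words of this class, so it preserves $Z$, and $abe\in Z$. Since $Z$ contains a whole anagram class, it is also preserved by wire permutations. So it contains the class of $abe$.
\qed
\end{proof}

\subsection{The general commutative case}

\begin{theorem}
\label{thm:arity}
Let $\phi$ be a commutative law of degree $d$.
\begin{enumerate}
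\item[(a)] For $k\geq 3$, the gates of $\Cons^\phi(A)$ of arity at most $k$ generate every gate of $\ECons^\phi(A)$ if and only if $k\geq d$. For $k=2$, they do so if and only if $d=2$ and no pair is closed.
\item[(b)] For $k\geq 3$, the revital $\ECons^\phi(A)$ is generated by its own gates of arity at most $k$ if and only if $k\geq d$ and there is no weight class $\{a^k,b^k\}$ with $a\neq b$. The last condition always holds when $k>d$.
\end{enumerate}
\end{theorem}

\begin{proof}
In either part, let $D$ be the revital generated by the gates in question. Note that a two-element class of words of length at least three consists of constant words.

Assume the stated conditions. Lemmas~\ref{lem:three} and~\ref{lem:two} give $\ECons(A)\subseteq D$. Let $x\sim y$ be distinct words of length $k$. Then $D$ contains a gate that takes $x$ to $y$ and moves at most $k$ words, namely a swap in (a) and a $3$-cycle in (b). By Lemma~\ref{lem:control} and a rewiring, $uxv\approx_D uyv$ whenever $uv$ is nonempty. In words of length greater than $k$, each step in the definition of the degree can be padded to replace exactly $k$ letters. So every weight class of such words lies in a block. The gates of arity at most $k$ are given, and hence $\ECons^\phi(A)\subseteq D$.

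For the converse, consider first a class $\{a^m,b^m\}$ with $a\neq b$ and $m\geq 3$. If $j<m$ and $y\sim a^j$, then $ya^{m-j}\sim a^m$, so $y=a^j$. This shows that $d\geq m$. It also shows that $a^{m+1}$ is fixed by all extensions of gates of $\Cons^\phi(A)$ of arity less than $m$, and it is clearly fixed by those of $\ECons^\phi(A)_m$. But the class of $a^{m+1}$ contains all anagrams of $b^ma$, so $a^{m+1}$ is moved by some gate of $\ECons^\phi(A)$.

Now let $\ECons^\phi(A)\subseteq D$. By the previous paragraph, there is no two-element class of length greater than $k$, and in (b) there is none of length $k$. Hence $D$ is transitive on every weight class of length greater than $k$. An extension of a generator changes a word by exchanges of adjacent letters and one step of length at most $k$. So $d\leq k$. The condition on pairs is necessary by Lemma~\ref{lem:two}.
\qed
\end{proof}

For example, the digit sum on $A=\{0,\dots,q-1\}$ has degree two, and it has no closed pair when $q\geq 3$. In that case two-wire gates generate all sum-preserving permutations that are even on each class.

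\section{The full $\phi$-conservative revital}

Let $\phi$ be commutative of degree $d$. We give the parity sequences of \cite{BKS,Xu} the structure of an ideal in a ring. Let $R=\bigoplus_n R_n$ be the monoid algebra of $A^*/{\sim}$ over $\F_2$. So $R_n$ has the weight classes $[x]$ of $A^n$ as a basis, and $[x][y]=[xy]$. Let $I=\bigoplus_n I_n$ be the ideal spanned by the classes with at least two words, and put $s=\sum_{a\in A}[a]$. For $f\in\Cons^\phi(A)_n$, let $\psi(f)\in I_n$ be the sum of the classes on which $f$ is odd.

\begin{lemma}
\label{lem:psi}
Let $n\geq k\geq\max(3,d)$. A gate $f\in\Cons^\phi(A)_n$ satisfies $\psi(f\oplus\id_j)=s^j\psi(f)$. It is generated by the gates of $\Cons^\phi(A)$ of arity at most $k$ if and only if $\psi(f)\in s^{n-k}I_k$.
\end{lemma}

\begin{proof}
The map $\psi$ is a homomorphism onto $I_n$ with kernel $\ECons^\phi(A)_n$. It is invariant under rewiring, because wire permutations lie in its domain. If $f$ is a swap within $[x]$, then $f\oplus\id_1$ consists of one swap within $[xa]$ for each $a\in A$. Such swaps generate the group, so the formula follows. The generated subgroup thus has image $s^{n-k}I_k$, and it contains the kernel by Theorem~\ref{thm:arity}.
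\qed
\end{proof}

A \emph{character} of $\phi$ is a map $\chi$ from $A$ to the algebraic closure of $\F_2$ such that the product $\chi(x_1)\cdots\chi(x_n)$ depends only on the weight class of $x_1\cdots x_n$. Its \emph{sum} is $\sum_{a\in A}\chi(a)$. A revital $C$ is \emph{finitely generated with borrowed symbols} if there is a finite $P\subseteq C$ such that every $f\in C$ has $f\oplus\id_j\in\clone{P}$ for some $j$.

\begin{theorem}
\label{thm:parity}
Let $\phi$ be a commutative law.
\begin{enumerate}
\item[(a)] $\Cons^\phi(A)$ is finitely generated if and only if no nonzero character has sum $0$.
\item[(b)] $\Cons^\phi(A)$ is finitely generated with borrowed symbols if and only if finitely many characters have sum $1$. In that case a bounded number of borrowed symbols suffices.
\end{enumerate}
\end{theorem}

\begin{proof}
Characters correspond to ring homomorphisms from $R$ to the algebraic closure of $\F_2$, and the sum is the image of $s$. By the Nullstellensatz, a finitely generated commutative $\F_2$-algebra has finite dimension if and only if it has finitely many such homomorphisms.

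(a) By Lemma~\ref{lem:psi}, finite generation means that $I_{n+1}=sI_n$ for all large $n$. For $n\geq 1$, the space $R_n/I_n$ has as a basis the singleton classes, which are of the form $\{a^n\}$. The set of letters $a$ that occur here decreases with $n$, so it is eventually constant. Moreover $s[a^n]\equiv[a^{n+1}]$ modulo $I$. So multiplication by $s$ is a bijection from $R_n/I_n$ to $R_{n+1}/I_{n+1}$ for large $n$, and then $I_{n+1}=sI_n$ is equivalent to $R_{n+1}=sR_n$. Finite generation is thus equivalent to $R/sR$ having finite dimension, that is, to there being finitely many characters with sum $0$. These characters are closed under scalar multiplication, so their number is finite only when the zero character is the only one.

(b) Let $V=R/(s-1)R$. Comparing homogeneous components shows that $v\in R_n$ vanishes in $V$ if and only if $s^jv=0$ for some $j$. The images $\bar I_n\subseteq\bar R_n$ of $I_n$ and $R_n$ in $V$ form increasing chains, with $\bigcup_n\bar R_n=V$ and $\dim\bar R_n/\bar I_n\leq|A|$.

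Let $n\geq k\geq\max(3,d)$ and $f\in\Cons^\phi(A)_n$. By Lemma~\ref{lem:psi}, the gate $f\oplus\id_j$ is generated in arity at most $k$ if and only if
\begin{equation}
\label{eq:borrow}
s^j\bigl(\psi(f)-s^{n-k}v\bigr)=0\quad\text{for some }v\in I_k.
\end{equation}
This holds for some $j$ exactly when the image of $\psi(f)$ lies in $\bar I_k$. So finite generation with borrowed symbols means that the chain $\bar I_n$ stabilizes. Equivalently, $V$ has finite dimension, which is the stated condition. Finally, $R$ is Noetherian, so the annihilators of the powers $s^j$ stabilize. Hence a single $j$ works in (\ref{eq:borrow}) whenever any does.
\qed
\end{proof}

In the next two examples the monoid is finite, so the negative results of \cite{BKS} do not apply.

\begin{example}
Let $A=\{0,1,2\}$, and let $\phi$ be the digit sum modulo $m$. From $0^m\sim 1^m\sim 2^m$ and $02\sim 11$ we see that the nonzero characters are the maps $\chi(i)=\lambda\zeta^i$ with $\lambda\neq 0$ and $\zeta^m=1$. The sum vanishes exactly when $\zeta$ has order three. So $\Cons^\phi(A)$ is finitely generated if and only if $3$ does not divide $m$.
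\end{example}

\begin{example}
Let $A=\{0,1\}$, let $\phi$ be the Hamming weight modulo $m$, and let $q$ be the largest power of two dividing $m$. For $n>m$ we can identify $I_n=R_n$ with $\F_2[t]/(t^m-1)$, and then $s$ acts as $1+t$. The ideals generated by $(1+t)^j$ decrease strictly until $j=q$ and are constant afterwards. By (\ref{eq:borrow}), the least number of borrowed bits with which $\Cons^\phi(A)$ is finitely generated is exactly $q$. The bound in Theorem~\ref{thm:parity}(b) must therefore depend on $\phi$.
\end{example}

\section{Revitals containing the conservative gates}

\subsection{Without auxiliary symbols}

We now start from a gate set and recover a conservation law from its blocks.

\begin{theorem}
\label{thm:structure}
Let $C$ be any revital containing $\ECons(A)_3$. There are a commutative law $\phi$ and a finite abelian group $U$ such that, for all large $n$, the blocks of $C$ in $A^n$ are the weight classes of $\phi$, and $C_n$ induces on the set of these classes a group isomorphic to $U$. Moreover, for all large $n$ the second derived subgroup of $C_n$ is $\ECons^\phi(A)_n$.
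\end{theorem}

\begin{proof}
By Lemma~\ref{lem:three} we have $\ECons(A)\subseteq C$. For words of equal length, write $x\sim y$ if $xu\approx_C yu$ for all sufficiently long words $u$. This is an equivalence relation that relates anagrams and is preserved by appending letters. It is therefore a congruence, with a commutative quotient $M$. Let $\phi:A^*\to M$ be the quotient map, and let $d$ be its degree.

By Lemma~\ref{lem:control}, $x\approx_C y$ implies $x\sim y$ when $|x|\geq 3$. Conversely, choose $N$ such that $xu\approx_C yu$ for all $x\sim y$ in $A^d$ and all $u$ with $|u|\geq N$. In words of length at least $d+N$, every step then stays within a block. So in these lengths the blocks are the weight classes.

Let $f\in C_n$, for any $n$. Each $f\oplus\id_j$ maps blocks to blocks, so $f$ maps weight classes to weight classes. Applying this to the gate $f\oplus\id_n$ and the anagrams $xa^n$ and $a^nx$, we get
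\begin{equation}
\label{eq:shift}
f(x)\,a^n\sim f(a^n)\,x\qquad(x\in A^n,\ a\in A).
\end{equation}
Let $M_a$ be the monoid obtained from $M$ by inverting $\phi(a)$, and put $\theta_a(f)=\phi(f(a^n))\phi(a)^{-n}$. By (\ref{eq:shift}), $\phi(f(x))=\theta_a(f)\phi(x)$ holds in $M_a$ for all $x\in A^n$. So $\theta=(\theta_a)_{a\in A}$ is a homomorphism from $C_n$ to the product $H$ of the unit groups of the monoids $M_a$.

The kernel of $\theta$ contains $C_n\cap\Cons^\phi(A)$. Conversely, if $\theta(f)=1$, then there is an $m$ with $f(x)a^m\sim xa^m$ for all $x$ and $a$. Every long word $u$ contains some letter $m$ times, so $f(x)u\sim xu$, and hence $f(x)u\approx_C xu$, for all long $u$. Thus $f(x)\sim x$, and the kernel is exactly $C_n\cap\Cons^\phi(A)$.

The unit group of a finitely generated commutative monoid is generated by those generators that are units. So $H$ is a finitely generated abelian group, and its torsion subgroup is finite. The groups $\theta(C_n)$ lie in this subgroup, and they increase with $n$ because $\theta(f\oplus\id_1)=\theta(f)$. They are therefore eventually equal to a fixed group $U$.

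As $H$ is abelian, the derived subgroup of $C_n$ lies in $\Cons^\phi(A)_n$, and the second derived subgroup lies in $\ECons^\phi(A)_n$. For large $n$ the latter group is contained in $C_n$, and it is perfect by (\ref{eq:large}). This gives equality.
\qed
\end{proof}

\subsection{With ancillas}

As in \cite{AGS,Gu}, a gate $g$ computes a gate $f$ with \emph{ancillas} $u\in A^*$ if $g(xu)=f(x)u$ for all $x$. A revital is \emph{ancilla closed} if it contains every gate that its members compute in this way.

Let $L$ be a subgroup of $\Z^A$ whose vectors have coordinate sum zero, and put $\phi_L(x)=\#x+L\in\Z^A/L$. A gate $f$ has \emph{shift} $t$ if $\phi_L(f(x))=\phi_L(x)+t$ for all $x$. Let $S_L$ be the finite group of shifts attained by gates of arity one. For a subgroup $U\leq S_L$, let $C(L,U)$ be the set of gates that have a shift belonging to $U$.

\begin{theorem}
\label{thm:ancilla}
The map $(L,U)\mapsto C(L,U)$ is a bijection onto the set of ancilla closed revitals containing $\Cons(A)$. Each of these has a finite subset from which all its gates are obtained with two ancilla symbols.
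\end{theorem}

\begin{proof}
Shifts add under composition, and they are unchanged by extension and by removal of ancillas. So $C(L,U)$ is an ancilla closed revital containing $\Cons(A)$. A word swap $(x\;y)$ of arity at least two has a fixed point, so it belongs to $C(L,U)$ if and only if $\#x-\#y\in L$. Hence the revital determines $L$, and then $U$ is its set of shifts.

Let $C\supseteq\Cons(A)$ be ancilla closed, and take $\sim$ and $\phi$ from the proof of Theorem~\ref{thm:structure}. By (\ref{eq:large}), every nontrivial class of long words supports a word swap from $\Cons(A)$. As these classes are blocks, $\Cons^\phi(A)_n\subseteq C$ for large $n$. Removing ancillas gives $\Cons^\phi(A)\subseteq C$.

Suppose that $xa\sim ya$ and $x\neq y$. For every letter $b$ we have $(xba\;\,yba)\in C$, and hence $(xb\;\,yb)\in C$. Lemma~\ref{lem:control} gives $xbu\approx_C ybu$ for all nonempty $u$, so $x\sim y$. Thus $A^*/{\sim}$ is cancellative. It follows that $x\sim y$ if and only if $\phi_L(x)=\phi_L(y)$, where $L$ is the group $\{\#x-\#y\mid x\sim y\}$.

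By (\ref{eq:shift}), every $f\in C_n$ has a shift $t$. To see that $t\in S_L$, we extend the generating function argument used for modular weights in \cite{AGS,Gu}. In the complex group algebra of $\Z^A/L$, with basis elements $z^v$, let $\sigma=\sum_{a\in A}z^{\phi_L(a)}$. Summing $z^{\phi_L(f(x))}$ over $x\in A^n$ gives $\sigma^n=z^t\sigma^n$. So $(z^t-1)\sigma$ is nilpotent. The algebra is a finite product of Laurent polynomial rings and has no nonzero nilpotents, so $z^t\sigma=\sigma$. This says that translation by $t$ preserves the multiset of weights of letters, that is, $t\in S_L$.

The shifts of the gates of $C$ thus form a subgroup $U\leq S_L$, and $C\subseteq C(L,U)$. Given $f\in C(L,U)$, choose $g\in C$ with the same shift, and extend both to a common arity. Then $g^{-1}f\in\Cons^\phi(A)\subseteq C$. So an extension of $f$ is in $C$, and hence so is $f$.

Finally, every gate of $C(L,U)$ is a product of an extension of a gate of $C(L,U)_1$ and of word swaps $(x\;y)$ with $\phi_L(x)=\phi_L(y)$. Fix a letter $a$. One of $x$ and $y$ contains a letter $b\neq a$, so the class of $xaa$ contains words of the form $vab$ and $vba$. The gate $(xaa\;\,yaa)(vab\;\,vba)$ computes $(x\;y)$ with ancillas $aa$. It lies in $\ECons^{\phi_L}(A)$, which is finitely generated.
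\qed
\end{proof}

In particular, over every finite alphabet there are only countably many ancilla closed revitals containing the conservative gates.

\section{Conclusion}

Finite generation of the even conservative gates is a special case of a property of all revitals: their alternating groups on five or more words come from finitely many gates. For commutative laws we have also found the least arity of conservative generators, and the exact obstructions to generating the odd permutations. Above the three-wire conservative gates, commutative laws account for every revital in large arities, up to a metabelian quotient.

Some questions remain. The proof of Theorem~\ref{thm:main} gives no bound on the arity of the generators, and we have not estimated circuit sizes. Theorem~\ref{thm:arity}(b) does not treat generators of arity two that are themselves even on each class. It would also be interesting to know whether Theorem~\ref{thm:main} holds for arbitrary perfect groups whose supports have bounded size.

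\end{document}
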